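\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\title[The heat kernel extension of $p$-Weil--Petersson curves]
{The heat kernel extension of \\ $p$-Weil--Petersson curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Wei and Matsuzaki. If $p>1$ and $u$ lies in a
suitable neighborhood of the real subspace of the $p$-Besov space, then the heat kernel variant of the
Beurling--Ahlfors extension of the curve $\int_0^x e^{u}$ is a quasiconformal homeomorphism of the plane, whose
complex dilatation is $p$-integrable, vanishes at the real line, and is holomorphic in $u$.
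We write the dilatation as a quotient of two entire power series in $u$, bound it for real $u$ by the Jensen
inequality, and pass from real to complex $u$ by the identity theorem.
The proof uses neither BMO, nor Muckenhoupt weights, nor any approximation of $u$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the Weil--Petersson class and its extensions}
Fix $1<p<\infty$. Let $\mathbb U$ and $\mathbb L$ be the upper and lower half-planes, and write $z=x+iy$.
We denote by $\mathcal M_p(\mathbb U)$ the set of $\mu \in L^\infty(\mathbb U)$ with $\Vert \mu \Vert_\infty<1$ and
$$
\Vert \mu \Vert_p^p=\iint |\mu(z)|^p\,\frac{dxdy}{y^2}<\infty,
$$
equipped with the norm $\Vert \mu \Vert_\infty+\Vert \mu \Vert_p$. The boundary values, fixing $0$, $1$ and $\infty$,
of quasiconformal self-maps of $\mathbb U$ with such dilatations form the {\it $p$-Weil--Petersson class}
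$W_p(\mathbb R)$. It is a model of the Teichm\"uller space $T_p$, and taking boundary values is the
Teichm\"uller projection $\pi:\mathcal M_p(\mathbb U) \to T_p$.

The theory was developed by Cui \cite{Cu} and by Takhtajan and Teo \cite{TT} for $p=2$, and by Guo \cite{Gu} for $p \geq 2$.
Shen \cite{Sh} and Tang and Shen \cite{TS} characterized the class, on the circle, through the logarithm of the derivative.
The relevant space on the line is the {\it $p$-Besov space} $B_p(\mathbb R)$, the Banach space of
complex-valued measurable functions, modulo constants, with
$$
\Vert u \Vert_{B_p}^p=\int_{\mathbb R}\int_{\mathbb R}\frac{|u(s)-u(t)|^p}{|s-t|^2}\,dsdt<\infty.
$$
Its real subspace is denoted by $B_p^{\mathbb R}(\mathbb R)$.

To go back from a Besov function to a Beltrami coefficient, one needs an extension operator.
Shen and Tang \cite{ST} treated functions of small norm in $B_2(\mathbb R)$ with Semmes' modification \cite{Se}
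of the Beurling--Ahlfors extension \cite{BA}. Wei and Matsuzaki \cite{WM} removed the restrictions on $p$ and on the norm
of the real part by using the heat kernel variant due to Fefferman, Kenig and Pipher \cite{FKP}.
An analogue for VMO is in \cite{WM-v}, and \cite{Ma} surveys these results.
Recently, Martin and Yao \cite{MY} obtained $p$-integrability for the classical Beurling--Ahlfors extension
from a derivative-free condition; their result concerns self-maps of the line or the circle, rather than complex curves.

\subsection{Extension of Weil--Petersson curves}
Let ${\rm WPC}_p$ be the set of restrictions to $\mathbb R$ of quasiconformal homeomorphisms of $\mathbb C$
that fix $0$ and $1$ and have dilatations in $\mathcal M_p(\mathbb U) \times \mathcal M_p(\mathbb L)$.
It is identified with $T_p(\mathbb U) \times T_p(\mathbb L)$, and the product $\widetilde \pi$ of the Teichm\"uller
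projections sends a pair of dilatations to the corresponding curve. We set $L(\gamma)=\log \gamma'$.

For $u \in B_p(\mathbb R)$, put $\gamma_u(x)=\int_0^x e^{u(t)}dt$ and
\begin{equation}\label{F}
F_u(x+iy)=\int_{\mathbb R}\gamma_u(x+ys)(1+2is)\phi(s)\,ds, \qquad \phi(s)=\frac{1}{\sqrt \pi}e^{-s^2}.
\end{equation}
With $\psi=\phi'$ and $\varphi_y(s)=y^{-1}\varphi(s/y)$, this equals
$\gamma_u \ast \phi_{|y|} \pm i\,\gamma_u \ast \psi_{|y|}$ for $\pm y>0$, and it equals $\gamma_u$ on $\mathbb R$.
Thus $F_u$ is exactly the extension studied in \cite{WM}. Adding a constant to $u$ multiplies $F_u$ by a
non-zero constant, which has no effect on the statements below. Let $M_0(\mathbb U)$ and $M_0(\mathbb L)$ be the sets of
Beltrami coefficients whose essential supremum over $\{|y|<t\}$ tends to $0$ as $t \to 0$.

Our purpose is to give a simpler proof of the main result of \cite{WM} (Theorems 1.2, 4.4 and 4.5 there).

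\begin{theorem}[see Theorems \ref{holo} and \ref{qc}]\label{main}
The subspace $B_p^{\mathbb R}(\mathbb R)$ has an open neighborhood $U(B_p^{\mathbb R}(\mathbb R))$ in $B_p(\mathbb R)$
with the following properties.
\begin{enumerate}
\item For each $u$ in this neighborhood, $F_u$ is a quasiconformal homeomorphism of $\mathbb C$ onto itself.
Its complex dilatation $\mu_u$ restricts to elements of $\mathcal M_p(\mathbb U) \cap M_0(\mathbb U)$ and
$\mathcal M_p(\mathbb L) \cap M_0(\mathbb L)$.
\item The map $\widetilde \Lambda(u)=(\mu_u|_{\mathbb U},\mu_u|_{\mathbb L})$ into
$\mathcal M_p(\mathbb U) \times \mathcal M_p(\mathbb L)$ is holomorphic.
\item $L \circ \widetilde \pi \circ \widetilde \Lambda(u)=u$ for each $u$ in this neighborhood.
\end{enumerate}
\end{theorem}

The proof in \cite{WM} takes the quasiconformality for real $u$ from the theory of $A_\infty$-weights and
doubling weights \cite{FKP, WM-h}. It bounds the dilatation by the John--Nirenberg inequality, truncation,
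and summation over dilates of an interval, and then deduces holomorphy from G\^ateaux differentiability.
To obtain a homeomorphism, it approximates $u$ by compactly supported functions, applies a topological
argument to these, and passes to the limit. We replace all this by three observations.

First, after a mean of $u$ is subtracted, the two complex derivatives of $F_u$ are entire power series in $u$.
One application of the H\"older inequality to their terms gives boundedness, $p$-integrability, vanishing at
$\mathbb R$, and holomorphy together. Second, for a suitable choice of the mean and for real $u$, the normalized Jacobian
is at least $1$ by the Jensen inequality. Third, injectivity has to be checked only for real $u$, where it is immediate.
Indeed, a constant multiple of $F_u$ then equals the normalized solution of the Beltrami equation, and this
equality continues analytically to complex $u$.

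Several ingredients have earlier sources. Writing the extension as in \eqref{F} and exploiting its monotonicity
is due to Kovalev and Onninen \cite{KO}, whose extension in dimension one is \eqref{F} up to linear changes of coordinates.
Subtracting a local mean is the device of \cite{Se, WM}. A lower bound for the Jacobian is also central in \cite{FKP, WM-h},
where it comes from the doubling property. Multilinear expansion in $u$ is familiar from the work of Coifman and Meyer \cite{CM}.
Lemma \ref{moment} is a form of Peetre's embedding theorem \cite{Pe} (see also \cite{PR}), and we include a direct proof.
From quasiconformal theory we use only two classical facts, stated below as (Q1) and (Q2).

\subsection{Application to the Weil--Petersson class}
It is proved in \cite{WM-p} that $L$ maps ${\rm WPC}_p$ biholomorphically onto its image in $B_p(\mathbb R)$.
We do not need this for Theorem \ref{main}, but the two results combine as in \cite{WM}.
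For real $u$, we have $F_u(\bar z)=\overline{F_u(z)}$, so that $\gamma_u/\gamma_u(1) \in W_p(\mathbb R)$.
Since $L$ is holomorphic and injective, part (3) gives the following.

\begin{corollary}[\cite{WM}]
The map $h \mapsto \mu_{\log h'}|_{\mathbb U}$ on $W_p(\mathbb R) \cong T_p$ is a global real-analytic
right inverse of $\pi:\mathcal M_p(\mathbb U) \to T_p$.
\end{corollary}

\subsection{Plan of the paper}
Section 2 contains two estimates for Besov functions. In Section 3, we compute the derivatives of $F_u$ and settle
the case of real $u$. In Section 4, we prove the holomorphic dependence and extend the result to complex $u$.

\section{Preliminaries on the Besov space}

From now on, $p'=p/(p-1)$ and $\Vert u \Vert=\Vert u \Vert_{B_p}$. The letter $C$ stands for constants that depend only on $p$.
The norm $\Vert u \Vert$ is invariant under affine changes of the variable, and it does not increase when $u$ is
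replaced with ${\rm Re}\,u$, ${\rm Im}\,u$ or $|u|$.

We measure the oscillation of $u$ with the probability measure
$$
d\sigma(s)=\rho(s)\,ds, \qquad \rho(s)=\left(s^2+\tfrac12\right)\phi(s).
$$
The reason for this choice will appear in Lemma \ref{jensen}. For $z=x+iy$ with $y \neq 0$, let
$$
m_u(z)=\int_{\mathbb R} u(x+ys)\,d\sigma(s), \qquad u_z(s)=u(x+ys)-m_u(z).
$$
The existence of $m_u(z)$ is verified in the next proof. The function $u_z$ has $\sigma$-mean zero,
is linear in $u$, and is unchanged when a constant is added to $u$. For any $c \in \mathbb C$ and $q \geq 1$,
\begin{equation}\label{mean}
\Vert u_z \Vert_{L^q(\sigma)} \leq 2\,\Vert u(x+y\,\cdot)-c \Vert_{L^q(\sigma)}.
\end{equation}

\begin{lemma}\label{moment}
For $u \in B_p(\mathbb R)$, $z \in \mathbb C \setminus \mathbb R$ and $q \geq 1$, we have
$\Vert u_z \Vert_{L^q(\sigma)} \leq C q^{1/p'} \Vert u \Vert$.
\end{lemma}

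\begin{proof}
It is enough to consider $q \geq p$. Let $f(\theta)=u(x+y\cot \pi\theta)$ for $0<\theta<1$.
Under $s=\cot \pi\theta$ and $t=\cot \pi\eta$, we have
$$
d\sigma(s) \leq \frac{C\,ds}{\pi(1+s^2)}=C\,d\theta, \qquad
\frac{dsdt}{(s-t)^2}=\frac{\pi^2\,d\theta d\eta}{\sin^2 \pi(\theta-\eta)} \geq \frac{d\theta d\eta}{(\theta-\eta)^2}.
$$
In particular $f \in L^p(0,1)$ by the Fubini theorem, and $m_u(z)$ exists. By \eqref{mean}, it suffices to estimate
$\Vert f-f_{(0,1)} \Vert_{L^q(0,1)}$, where $f_I$ is the average of $f$ over $I$.

For a dyadic interval $I \subset (0,1)$ with halves $I^-$ and $I^+$, let $d_I=|f_{I^+}-f_{I^-}|$. Then
$$
d_I^p \leq \frac{4}{|I|^2}\iint_{I^- \times I^+}|f(\theta)-f(\eta)|^p\,d\theta d\eta
\leq 4\iint_{I^- \times I^+}\frac{|f(\theta)-f(\eta)|^p}{(\theta-\eta)^2}\,d\theta d\eta.
$$
The squares $I^- \times I^+$ are mutually disjoint. Hence the numbers
$\delta_n=(\sum_{|I|=2^{-n}}d_I^p)^{1/p}$ satisfy $\sum_{n \geq 0} \delta_n^p \leq 4\Vert u \Vert^p$.
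Telescoping the dyadic averages gives $|f-f_{(0,1)}| \leq \sum_I d_I 1_I$ almost everywhere.
As $q \geq p$, the terms with $|I|=2^{-n}$ add up to a function of $L^q$-norm at most $2^{-n/q}\delta_n$. Therefore,
$$
\Vert f-f_{(0,1)} \Vert_{L^q} \leq \sum_{n \geq 0} 2^{-n/q}\delta_n
\leq \Bigl(\sum_{n \geq 0} 2^{-np'/q}\Bigr)^{1/p'} 4^{1/p}\Vert u \Vert \leq (2q)^{1/p'}4^{1/p}\Vert u \Vert. \qedhere
$$
\end{proof}

What matters is that $1/p'<1$. Since $n! \geq (n/e)^n$, it yields
\begin{equation}\label{series}
\sum_{n \geq 1}\frac{(R\,n^{1/p'})^n}{n!} \leq \sum_{n \geq 1}\bigl(eR\,n^{-1/p}\bigr)^n<\infty \qquad \text{for every } R>0.
\end{equation}
Expanding the exponential and using Lemma \ref{moment}, we obtain
\begin{equation}\label{exp}
\sup_{z \in \mathbb C \setminus \mathbb R}\int_{\mathbb R} e^{|u_z|}\,d\sigma<\infty, \qquad
\int_{\mathbb R} e^{|u(t)|-\varepsilon t^2}dt<\infty \quad (\varepsilon>0)
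\end{equation}
for every $u \in B_p(\mathbb R)$. The second bound follows from the first at $z=i/\sqrt \varepsilon$.

We treat the two half-planes at once. Let $\mathcal E$ be the Banach space of all $\mu \in L^\infty(\mathbb C)$ with
$$
\Vert \mu \Vert_{\mathcal E}=\Vert \mu \Vert_\infty+\Vert \mu \Vert_p<\infty, \qquad
\lim_{t \to 0}\ \operatorname*{ess\,sup}_{|y|<t}|\mu(z)|=0,
$$
where the integral in $\Vert \mu \Vert_p$ is now taken over $\mathbb C$. If $g \in L^\infty(\mathbb C)$ and $\mu \in \mathcal E$, then
$g\mu \in \mathcal E$ and $\Vert g\mu \Vert_{\mathcal E} \leq \Vert g \Vert_\infty \Vert \mu \Vert_{\mathcal E}$.

\begin{lemma}\label{osc}
The function $\omega_u(z)=\Vert u_z \Vert_{L^p(\sigma)}$ belongs to $\mathcal E$, and
$\Vert \omega_u \Vert_{\mathcal E} \leq C\Vert u \Vert$.
\end{lemma}

\begin{proof}
We use \eqref{mean} with $c=u(x)$, and substitute $h=ys$ for each fixed $s$. This gives
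$$
\Vert \omega_u \Vert_p^p \leq 2^p\int_{\mathbb R} \iint_{\mathbb C}|u(x+ys)-u(x)|^p\,\frac{dxdy}{y^2}\,d\sigma(s)
=2^p\,\Vert u \Vert^p\int_{\mathbb R}|s|\,d\sigma(s).
$$
Next, $(s-t)^2\rho(s)\rho(t) \leq Ce^{-|s-t|}$. With $\xi=x+ys$ and $\eta=x+yt$, it follows that
\begin{align*}
\omega_u(z)^p &\leq \iint |u(x+ys)-u(x+yt)|^p\,d\sigma(s)d\sigma(t)\\
&\leq C\iint \frac{|u(\xi)-u(\eta)|^p}{(\xi-\eta)^2}\,e^{-|\xi-\eta|/|y|}\,d\xi d\eta.
\end{align*}
The last integral is independent of $x$, is at most $\Vert u \Vert^p$, and tends to $0$ as $y \to 0$ by dominated convergence.
\end{proof}

\section{The heat kernel extension for Besov functions}

Let $u \in B_p(\mathbb R)$. By \eqref{exp}, $\gamma_u(t)=O(e^{\varepsilon t^2})$ for every $\varepsilon>0$.
Hence \eqref{F} converges and $F_u$ is continuous on $\mathbb C$. Off $\mathbb R$, we may differentiate under the integral sign:
\begin{align*}
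\partial_x F_u&=\int_{\mathbb R} e^{u(x+ys)}(1+2is)\phi(s)\,ds,\\
\partial_y F_u&=\int_{\mathbb R} e^{u(x+ys)}s(1+2is)\phi(s)\,ds.
\end{align*}
Indeed, the substitution $t=x+ys$ and \eqref{exp} show that these integrals converge absolutely, locally uniformly in $z$,
and are continuous. By the Fubini theorem, their integrals along horizontal and vertical segments, respectively, are the increments of $F_u$.

Thus $F_u$ is $C^1$ off $\mathbb R$, and
\begin{equation}\label{derivatives}
(F_u)_{\bar z}=e^{m_u}N(u), \qquad (F_u)_z=e^{m_u}D(u),
\end{equation}
where
\begin{alignat*}{2}
N(u)(z)&=\int_{\mathbb R} e^{u_z(s)}\alpha(s)\,ds, &\qquad \alpha(s)&=\tfrac12(1-2s^2+3is)\phi(s),\\
D(u)(z)&=\int_{\mathbb R} e^{u_z(s)}\beta(s)\,ds, &\qquad \beta(s)&=\tfrac12(1+2s^2+is)\phi(s).
\end{alignat*}
We have $\int \alpha=0$, $\int \beta=1$ and $|\alpha|=|\beta| \leq 2\rho$.
In particular, $N(u)$ and $D(u)$ are bounded functions of $z$ by \eqref{exp}.

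\begin{lemma}\label{jensen}
If $u \in B_p^{\mathbb R}(\mathbb R)$, then $|D(u)|^2-|N(u)|^2 \geq 1$ on $\mathbb C \setminus \mathbb R$.
\end{lemma}

\begin{proof}
Fix $z$, and consider the real numbers $a_k=\int s^k e^{u_z(s)}\phi(s)\,ds$.
Then $2N(u)=a_0-2a_2+3ia_1$ and $2D(u)=a_0+2a_2+ia_1$ at $z$. Hence
$$
|D(u)|^2-|N(u)|^2=2(a_0a_2-a_1^2)=\iint e^{u_z(s)+u_z(t)}\,(s-t)^2\phi(s)\phi(t)\,dsdt.
$$
Since $\int (s-t)^2\phi(t)\,dt=s^2+\frac12$, the measure $(s-t)^2\phi(s)\phi(t)\,dsdt$ is a probability measure
whose two marginals are $\sigma$. So the exponent has mean zero, and the Jensen inequality gives the claim.
\end{proof}

The first classical fact we need combines invariance of domain with the removability of lines and points;
see \cite[Section I.8]{LV}.

\begin{itemize}
\item[(Q1)] Let $F:\mathbb C \to \mathbb C$ be continuous and injective. Suppose that, off $\mathbb R$, it is $C^1$ with
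$F_z \neq 0$ and $|F_{\bar z}| \leq k|F_z|$ for a constant $k<1$. Then $F$ is a quasiconformal homeomorphism of $\mathbb C$ onto itself.
\end{itemize}

\begin{theorem}\label{real}
If $u \in B_p^{\mathbb R}(\mathbb R)$, then $F_u$ is a quasiconformal homeomorphism of $\mathbb C$ onto itself.
\end{theorem}

\begin{proof}
By Lemma \ref{jensen}, $|D(u)| \geq 1$ and $|N(u)/D(u)|^2 \leq 1-(\sup |D(u)|)^{-2}<1$.
In view of \eqref{derivatives} and (Q1), only injectivity remains.

Suppose that $F_u(z_1)=F_u(z_2)$, and let $\ell_j(s)=x_j+y_js$. The real and imaginary parts of \eqref{F} show that
$\gamma_u \circ \ell_1-\gamma_u \circ \ell_2$ is orthogonal to $1$ and to $s$ with respect to $\phi(s)\,ds$. Therefore,
$$
\int_{\mathbb R}\bigl(\gamma_u(\ell_1(s))-\gamma_u(\ell_2(s))\bigr)\bigl(\ell_1(s)-\ell_2(s)\bigr)\phi(s)\,ds=0.
$$
As $\gamma_u$ is strictly increasing, the integrand is positive wherever $\ell_1(s) \neq \ell_2(s)$.
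Hence $\ell_1=\ell_2$, that is, $z_1=z_2$.
\end{proof}

\section{Quasiconformal extension of complex curves}

We now let $u$ vary in the complex space $B_p(\mathbb R)$.

\begin{proposition}\label{entire}
The maps $u \mapsto N(u)$ and $u \mapsto D(u)-1$ are holomorphic from the whole of $B_p(\mathbb R)$ to $\mathcal E$,
and they are bounded on bounded sets.
\end{proposition}

\begin{proof}
Let $\kappa$ be $\alpha$ or $\beta$. For $n \geq 1$, consider the $n$-linear expression
$$
P_n(u_1,\ldots,u_n)(z)=\int_{\mathbb R}(u_1)_z(s)\cdots(u_n)_z(s)\,\kappa(s)\,ds.
$$
Apply the H\"older inequality for $\sigma$, with exponent $p$ for the first factor and $np'$ for each of the others.
This is allowed because $\sigma$ is a probability measure and $1/p+(n-1)/(np') \leq 1$.
By $|\kappa| \leq 2\rho$ and Lemma \ref{moment},
$$
|P_n(u_1,\ldots,u_n)(z)| \leq 2\,\omega_{u_1}(z)\prod_{j=2}^n \bigl(Cn^{1/p'}\Vert u_j \Vert\bigr).
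$$
By Lemma \ref{osc}, $P_n$ is thus a bounded $n$-linear map into $\mathcal E$, of norm at most $(Cn^{1/p'})^n$.
By \eqref{series}, the power series $\sum_{n \geq 1}P_n(u,\ldots,u)/n!$ converges in $\mathcal E$, uniformly on bounded sets of $B_p(\mathbb R)$.
By \eqref{exp} and dominated convergence, its sum at $z$ is $\int (e^{u_z}-1)\kappa\,ds$.
This is $N(u)(z)$ for $\kappa=\alpha$, and $D(u)(z)-1$ for $\kappa=\beta$.
\end{proof}

Let
$$
\Omega=\Bigl\{u \in B_p(\mathbb R) : \operatorname*{ess\,inf}_{z \in \mathbb C}\,\bigl(|D(u)(z)|-|N(u)(z)|\bigr)>0\Bigr\}.
$$

\begin{theorem}\label{holo}
The set $\Omega$ is open and contains $B_p^{\mathbb R}(\mathbb R)$. The map
$$
\Lambda(u)=\frac{N(u)}{D(u)}=\frac{(F_u)_{\bar z}}{(F_u)_z}
$$
is holomorphic from $\Omega$ to $\mathcal E$, and $\Vert \Lambda(u) \Vert_\infty<1$ for all $u \in \Omega$.
\end{theorem}

\begin{proof}
By Proposition \ref{entire}, $N$ and $D$ are holomorphic as maps into $L^\infty(\mathbb C)$, so $\Omega$ is open.
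For real $u$, Lemma \ref{jensen} gives $|D(u)|-|N(u)| \geq (|D(u)|+|N(u)|)^{-1}$, and hence $u \in \Omega$.
For $u \in \Omega$, the bounded function $D(u)$ is invertible in the Banach algebra $L^\infty(\mathbb C)$, and
$\Vert N(u)/D(u) \Vert_\infty<1$. Inversion in a Banach algebra is holomorphic, and multiplication
$L^\infty(\mathbb C) \times \mathcal E \to \mathcal E$ is bounded and bilinear. Thus $\Lambda$ is holomorphic.
\end{proof}

We define $U(B_p^{\mathbb R}(\mathbb R))$ to be the union of all open balls that are contained in $\Omega$ and
centered at points of $B_p^{\mathbb R}(\mathbb R)$. The second classical fact we need is the theorem of Ahlfors and Bers \cite{AB};
see also \cite[Chapter 5]{AIM}.

\begin{itemize}
\item[(Q2)] For each $\mu$ in the open unit ball of $L^\infty(\mathbb C)$, exactly one quasiconformal homeomorphism
$w^\mu$ of $\mathbb C$ onto itself has complex dilatation $\mu$ and fixes $0$ and $1$. If $\tau \mapsto \mu(\tau)$ is a holomorphic map
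from a plane domain into this ball, then $\tau \mapsto w^{\mu(\tau)}(z)$ is holomorphic for each $z \in \mathbb C$.
\end{itemize}

\begin{theorem}\label{qc}
For every $u \in U(B_p^{\mathbb R}(\mathbb R))$, we have $\gamma_u(1) \neq 0$ and $F_u=\gamma_u(1)\,w^{\Lambda(u)}$.
In particular, $F_u$ is a quasiconformal homeomorphism of $\mathbb C$ onto itself with complex dilatation $\mu_u=\Lambda(u)$.
\end{theorem}

\begin{proof}
Write $u=a+ib$ with real-valued $a$ and $b$. Take a ball $V \subset \Omega$ that contains $u$ and has a real center $u_0$.
The set
$$
G=\{\tau \in \mathbb C : a+\tau b \in V\}
$$
is open and convex. It contains $i$, and it contains $0$ because $\Vert a-u_0 \Vert \leq \Vert u-u_0 \Vert$.
Fix $z \in \mathbb C$. We claim that
\begin{equation}\label{identity}
F_{a+\tau b}(z)=\gamma_{a+\tau b}(1)\,w^{\Lambda(a+\tau b)}(z) \qquad (\tau \in G).
\end{equation}

For real $\tau \in G$, this follows from Theorem \ref{real} and the uniqueness in (Q2), since $F_{a+\tau b}$ sends $0$ to $0$ and
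$1$ to $\gamma_{a+\tau b}(1)$. The functions $F_{a+\tau b}(z)$ and $\gamma_{a+\tau b}(1)$ are entire in $\tau$.
Indeed, for $|\tau| \leq R$, their defining integrals are dominated by means of $|e^{a+\tau b}| \leq e^{|a|+R|b|}$,
and \eqref{exp} applies to $|a|+R|b| \in B_p(\mathbb R)$. The remaining factor in \eqref{identity} is holomorphic on $G$
by Theorem \ref{holo} and (Q2). As $G$ is connected and contains a real interval, the identity theorem proves \eqref{identity}.

Taking $\tau=i$, we get $F_u=\gamma_u(1)\,w^{\Lambda(u)}$. If $\gamma_u(1)$ were $0$, then $\gamma_u=F_u|_{\mathbb R}$ would vanish
identically, which contradicts $\gamma_u'=e^u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) follow from Theorems \ref{holo} and \ref{qc} by restricting $\Lambda(u) \in \mathcal E$ to the two half-planes.
Moreover, $\widetilde \pi \circ \widetilde \Lambda(u)$ is the curve $w^{\Lambda(u)}|_{\mathbb R}=\gamma_u/\gamma_u(1)$.
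Its derivative is $e^u/\gamma_u(1)$, whose logarithm is $u$ modulo constants. This is (3).
\end{proof}

\begin{remark}
The branch of the logarithm in $L$ causes no ambiguity, because an integer-valued $v \in B_p(\mathbb R)$ is constant.
To see this, let $g(h)=\int |v(x+h)-v(x)|\,dx$. Then $\int_0^\infty g(h)h^{-2}dh \leq \Vert v \Vert^p<\infty$ and $g(2h) \leq 2g(h)$.
Hence $\int_0^{2r}g(h)h^{-2}dh \leq \int_0^{r}g(h)h^{-2}dh$ for all $r>0$, which forces $g=0$ almost everywhere.
\end{remark}

\begin{remark}
The proof also shows that the size of the neighborhood and the bound for the dilatation can be chosen in terms of $p$ and the norm alone.
Given $R>0$, Proposition \ref{entire} and the Cauchy estimates provide $M \geq 1$ such that $N$ and $D$, as maps into $L^\infty(\mathbb C)$,
are bounded by $M$ and $M$-Lipschitz on $\{\Vert u \Vert \leq R+1\}$. If $u_0$ is real and $\Vert u_0 \Vert \leq R$, then
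$|D(u_0)|-|N(u_0)| \geq 1/(2M)$. Thus $|D(u)|-|N(u)| \geq 1/(4M)$ whenever $\Vert u-u_0 \Vert<1/(8M^2)$.
This ball therefore lies in $U(B_p^{\mathbb R}(\mathbb R))$, and $\Vert \mu_u \Vert_\infty \leq 1-1/(4M^2)$ on it.
\end{remark}

\end{document}
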